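\documentclass[12pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\reals}{\mathbb{R}}
\newcommand{\Ftwo}{\mathbb{F}_2}
\newcommand{\ISO}{\mathrm{ISO}}
\newcommand{\sos}{\mathrm{sos}}
\newcommand{\sa}{\mathrm{sa}}
\newcommand{\pc}{\mathrm{pc}}
\newcommand{\monpc}{\mathrm{monpc}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\Fam}{\mathscr{T}}
\newcommand{\Adm}{\mathscr{A}}
\newcommand{\ceil}[1]{\lceil #1 \rceil}
\newcommand{\floor}[1]{\lfloor #1 \rfloor}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\begin{document}

\title{\bf Sums-of-Squares Proofs, Polynomial Calculus, and the Exact
  Collapse for Graph Isomorphism}
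\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
As methods for proving that two graphs are not isomorphic, the
Sherali-Adams, Sums-of-Squares and Polynomial Calculus proof systems are
known to be equivalent up to constant factors in the degree. We
determine the loss exactly. If the Sherali-Adams degree is~$s\geq 5$,
then the Sums-of-Squares degree lies between~$\ceil{2s/3}$
and~$\floor{(4s-1)/3}$, the Polynomial Calculus degree lies
between~$\ceil{(s+2)/3}$ and~$\floor{2s/3}+1$, and every value in these
ranges occurs. We also show that Sums-of-Squares collapses to Polynomial
Calculus of half the degree: twice the degree of the latter exceeds the
degree of the former by~$1$, $2$, $3$ or~$4$, and all four cases occur.
As a corollary, level~$t$ of the Lasserre hierarchy subsumes
level~$\ceil{3t/2}$ of the Sherali-Adams hierarchy. This is optimal for
every~$t\neq 2$.
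\end{abstract}

\section{Introduction}

The isomorphisms between two graphs~$G$ and~$H$ are the solutions of a
system~$\ISO(G,H)$ of quadratic equations. Linear programming,
semidefinite programming and Gr\"obner bases each give a hierarchy of
tests for the solvability of this system. The corresponding proof
systems are Sherali-Adams (SA), Sums-of-Squares (SOS) and Polynomial
Calculus (PC) over the reals. We write~$\sa$, $\sos$ and~$\pc$ for the
least degrees in which they refute~$\ISO(G,H)$. The first of these
numbers is well understood. It is the number of variables that counting
logic needs to tell~$G$ from~$H$, and it is also the least
degree~$\monpc$ of a refutation in the monomial fragment
of~PC~\cite{AM,Malkin,BG}.

The starting point of this paper is the collapse theorem of Atserias and
Fijalkow~\cite{AF}. Together with the simulation of~PC by~SOS due to
Berkholz~\cite{Berkholz}, it gives the cycle
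\begin{equation}\label{eq:old}
\tfrac12(\sos-1)\;\leq\;\pc\;\leq\;\monpc\;\leq\;\sa\;\leq\;\tfrac c2\cdot\sos
\end{equation}
for an unspecified constant~$c$ \cite[Theorem~6.3 and
Corollary~6.6]{AF}. Roberson and Seppelt~\cite{RS} proved that
level~$3t$ of the Sherali-Adams hierarchy subsumes level~$t$ of the
Lasserre hierarchy, which is SOS of degree~$2t$, and that~$3t$ is
optimal. This settles the last link of the cycle. It leaves three other
comparisons at what, to our knowledge, are the best bounds so far. Up to
additive constants they are~$\sos\leq 2\,\sa$, $\pc\leq\sa$
and~$\pc\leq\frac32\,\sos$.

We show that the right factors are~$4/3$, $2/3$ and~$1/2$. We also find
the additive terms, so that each of the six comparisons
among~$\sa$, $\sos$ and~$\pc$ becomes optimal.

\subsection{The Lasserre and Sherali-Adams hierarchies}

Our first result is that, whenever~$\sa\geq5$,
\begin{equation}\label{eq:main1}
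\ceil{2\,\sa/3}\;\leq\;\sos\;\leq\;\floor{(4\,\sa-1)/3},
\end{equation}
and that for each such value of~$\sa$ every integer in this range is
attained (Theorem~\ref{thm:ranges}). For even degrees, the lower bound
and its optimality are the theorem of Roberson and Seppelt. The upper
bound and its optimality are new.

In terms of levels, it was known that feasibility of the level-$t$
Lasserre relaxation implies feasibility of the level-$t$ Sherali-Adams
relaxation \cite{Laurent},~\cite[Theorem~1.1]{RS}. The exact answer
was known for~$t=1$, where it is level~$2$, by~\cite{RS} and a recent
result of Neuen and Seppelt~\cite{NS}. We show that the answer is
level~$\ceil{3t/2}$ for every~$t\neq2$, and level~$4$ for~$t=2$
(Corollary~\ref{cor:levels}).

\subsection{The collapse to Polynomial Calculus}

By~\eqref{eq:main1}, the ratio of~$\sos$ to~$\sa$ varies with the
graphs. Our second result is that~$\pc$ determines~$\sos$ up to an
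additive constant. For all non-isomorphic graphs of the same order,
\begin{equation}\label{eq:main2}
2\,\pc-4\;\leq\;\sos\;\leq\;2\,\pc-1,
\end{equation}
and each of the four values occurs (Theorem~\ref{thm:collapse}). The
upper bound is a small refinement of~\cite{Berkholz}. The lower bound is
the new collapse. It says that, for graph isomorphism, whatever can be
proved with positive semidefiniteness can be proved by equational
reasoning in about half the degree.

The same method determines the gap between~PC and monomial~PC. Berkholz
and Grohe~\cite{BG} separated the two in degree~$2$ and expected the gap
to be small. It was shown to be at most a constant factor
in~\cite{AF,GGPP}; see also~\cite{DV}. We prove that,
for~$\sa=\monpc\geq5$,
\begin{equation}\label{eq:main3}
\ceil{(\sa+2)/3}\;\leq\;\pc\;\leq\;\floor{2\,\sa/3}+1,
\end{equation}
again with every value attained. Thus, up to an additive constant, the
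full calculus saves at least a third of the degree on \emph{every} pair
of graphs, and it never saves more than two thirds.

\subsection{The method}

A pair of functions on the tuples of~$G$ and of~$H$ can be flattened to a
pair of matrices, and a proof system may be able to show that the matrix
of variables intertwines them. In Section~\ref{sec:families} we
characterize SOS degree by the closure properties of such pairs. The
characterization is a version of the one by matrix algebras
in~\cite{RS}, which in turn builds on~\cite{MRV}.

Section~\ref{sec:simulations} contains the two observations behind the
upper bounds. The first is that~PC has the same closure properties in
about half the degree, because it can change the flattening one
coordinate at a time. The second is that the pointwise product of two
functions of~$k$ arguments can be read off from a product of matrices
whose indices have only about~$2k/3$ coordinates.

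The lower bounds in Section~\ref{sec:lower} use Cai-F\"urer-Immerman
graphs~\cite{CFI}. We follow the standard route through systems of parity
constraints~\cite{BGIP,BI,Grigoriev,Schoenebeck}, which was taken for
graph isomorphism in~\cite{OWWZ,SSC,BG}. What is new is the choice of the
base graphs, and an analysis that loses nothing in the degree.
Section~\ref{sec:cycle} assembles the results.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite, simple and uncoloured. Throughout, $G$ and~$H$ have
vertex sets~$U$ and~$V$ with~$|U|=|V|=n$; graphs of different orders are
distinguished in degree~$1$ by all our systems. We write~$[k]$
for~$\{1,\ldots,k\}$.

\paragraph{Proof systems}

The system~$\ISO(G,H)$ has a variable~$x_{uv}$ for each~$u\in U$
and~$v\in V$. Its \emph{axioms} are the polynomials
\begin{equation*}
\textstyle\sum_{v}x_{uv}-1,\qquad \sum_{u}x_{uv}-1,\qquad
x_{uv}^2-x_{uv},\qquad x_{uv}x_{u'v'},
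\end{equation*}
the last one whenever the pairs~$(u,u')$ and~$(v,v')$ differ with respect
to equality or adjacency. We write~$p\approx_e p'$ if~$p-p'$ is a linear
combination of products, each of degree at most~$e$, of an axiom and a
monomial.

A \emph{PC derivation of degree~$d$} is a sequence of real polynomials of
degree at most~$d$, each of which is an axiom, a linear combination of
earlier ones, or a variable times an earlier one. It is a refutation if
it ends in~$1$. Every~$p\approx_d0$ has such a derivation. An \emph{SOS
refutation of degree~$D$} is a relation~$-1\approx_D\sum_jy_jp_j^2$ in
which each~$y_j$ is of the form~$1$, $x_{uv}$ or~$1-x_{uv}$,
and~$\deg(y_jp_j^2)\leq D$. The point~$x_{uv}=1/n$ shows
that~$\pc,\sos\geq2$. Whenever~$D\geq2$ is an SOS degree we write
\begin{equation*}
D=2t+z\quad\text{with } z\in\{0,1\},\qquad\text{so that}\qquad
\floor{3D/2}=3t+z,\quad \ceil{3D/2}=3t+2z.
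\end{equation*}

About~SA and monomial~PC we need only the following theorem. Here
$G\equiv^kH$ means that~$G$ and~$H$ satisfy the same sentences
of~$k$-variable counting logic or, equivalently, that Duplicator wins the
bijective game with~$k$ pairs of pebbles~\cite{Hella}. The number of
homomorphisms from~$F$ to~$G$ is~$\hom(F,G)$.

\begin{theorem}[\cite{AM,Malkin,BG,Dvorak}; see {\cite[Theorem~6.2]{AF}}
  and~\cite{RS}]\label{thm:known}
For~$k\geq1$ the following are equivalent: $\sa>k$, that is, the
level-$k$ Sherali-Adams relaxation is feasible; $\monpc>k$;
$G\equiv^kH$; and $\hom(F,G)=\hom(F,H)$ for all~$F$ of treewidth less
than~$k$.
\end{theorem}

\paragraph{Pseudoexpectations}

A \emph{pseudoexpectation of degree~$D$} is a linear functional~$E$ on
the polynomials of degree at most~$D$ such that~$E(1)=1$, $E(p)=0$
whenever~$p\approx_D0$, and~$E(yp^2)\geq0$ for all terms~$yp^2$ allowed
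in a refutation. The level-$t$ Lasserre relaxation asks for a
pseudoexpectation of degree~$2t$. We recall the usual duality.

\begin{lemma}\label{lem:duality}
There is a pseudoexpectation of degree~$D$ if and only if~$\sos>D$.
\end{lemma}

\begin{proof}
A pseudoexpectation clearly excludes a refutation. For the converse,
consider the convex cone of all~$p$ with~$p\approx_D\sum_jy_jp_j^2$ as
above. Every monomial of degree at most~$D$ is~$yrs$, where~$r,s$ are
monomials of degree at most~$t$ and~$y$ is~$1$ or, if~$z=1$, a variable.
We have
\begin{equation*}
2\pm2yrs=y(r\pm s)^2+(1-y)(r^2+s^2)+(1-r^2)+(1-s^2),
\end{equation*}
and~$1-r^2\approx_{2t}(1-r)^2$, and the same for~$s$. Hence~$1$ is an
interior point of the cone. If~$-1$ is not in the cone, some non-zero
functional is non-negative on it. This functional is positive at~$1$, and
we normalize it.
\end{proof}

In~\cite{AF} an equation is read as two inequalities, so that the degree
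bound for the multiplier of an axiom is rounded down to an even number.
For~$D\neq3$ this makes no difference. Indeed, the proof of
Lemma~\ref{lem:duality} works under both conventions, and the missing
conditions on~$E$ follow from the Cauchy-Schwarz inequality. If~$z=0$
and~$q$ is a linear axiom, then~$q^2$ is a linear combination of axioms.
So~$E((qr)^2)=0$ for~$\deg r\leq t-1$, and~$E(qrs)=0$ for~$\deg s\leq t$.
If~$z=1$, $t\geq2$ and~$q$ is a quadratic axiom, then
$0\leq E(x(qr)^2)\leq E((qr)^2)=0$ for every variable~$x$
and~$\deg r\leq t-2$. So~$E(xqrs)=0$ for~$\deg s\leq t$.

\paragraph{Tensors}

Let~$W$ be a finite set of \emph{labels}. A \emph{$W$-tensor} is a
pair~$f=(f_G,f_H)$ of functions~$f_G:U^W\to\reals$
and~$f_H:V^W\to\reals$. Operations on tensors act on both components,
and~$fg$ denotes the pointwise product. The \emph{atomic} tensors~$[i=j]$
and~$[i\sim j]$ indicate that the vertices at the labels~$i$ and~$j$ are
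equal and adjacent, respectively. The \emph{elementary operations} are:
renaming the labels, multiplying by an atomic tensor on two of the
labels, summing out a label, and adding a dummy label on which the tensor
does not depend. To \emph{identify}~$j$ with~$i$ is to multiply
by~$[i=j]$ and sum out~$j$. We denote disjoint unions of label sets by
juxtaposition and copies of label sets by primes. If~$f$ is
a~$WZ$-tensor, $a\in U^Z$ and~$b\in V^Z$, then~$f^{ab}$ is
the~$W$-tensor~$(f_G(\cdot,a),f_H(\cdot,b))$.

For~$u\in U^W$ and~$v\in V^W$ let~$x_{uv}=\prod_{i\in W}x_{u_iv_i}$, and
let~$X_W$ be the~$U^W\times V^W$ matrix of these monomials. A
\emph{split}~$P|Q$ of~$W=PQ$ turns the components of a~$W$-tensor~$f$
into matrices, with~$P$ indexing the rows and~$Q$ the columns. We set
\begin{equation*}
\Delta_{P|Q}(f)=f_GX_Q-X_Pf_H.
\end{equation*}
The entries of this matrix have degree at most~$\max\{|P|,|Q|\}$. If~$g$
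is a~$QR$-tensor, then the matrix product of~$f$ and~$g$
is the~$PR$-tensor~$\sum_Qfg$, and
\begin{equation}\label{eq:leibniz}
\textstyle\Delta_{P|R}(\sum_Qfg)=f_G\,\Delta_{Q|R}(g)+\Delta_{P|Q}(f)\,g_H.
\end{equation}

\section{Closed Families of Tensors}\label{sec:families}

In this section we restate the existence of a pseudoexpectation without
any reference to positivity. A \emph{$D$-closed family}~$\Fam$ assigns to
each label set~$W$ with~$|W|\leq D$ a vector space~$\Fam(W)$
of~$W$-tensors that contains the constant tensor~$1$, in such a way that:
\begin{enumerate}\itemsep=0pt
\item[(C1)] $\Fam$ is closed under the elementary operations, as long as
  there are at most~$D$ labels;
\item[(C2)] if~$|A|,|B|,|C|\leq t$ and~$|Z|\leq z$, and
  if~$f\in\Fam(ABZ)$ and~$g\in\Fam(BCZ)$, then~$\sum_Bfg\in\Fam(ACZ)$;
\item[(C3)] $f_G=f_H$ for every~$f\in\Fam(\emptyset)$.
\end{enumerate}
We call the operation in~(C2) \emph{contraction}. For~$f,g\in\Fam(W)$ we
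always have
\begin{equation}\label{eq:inner}
\langle f_G,g_G\rangle=\langle f_H,g_H\rangle.
\end{equation}
To see this, write~$W=ABZ$, rename~$A$ to~$A'$ in~$g$, contract,
identify~$A'$ with~$A$, sum out all labels, and apply~(C3).

For even~$D$ the following theorem is, in different language, due to
Roberson and Seppelt~\cite{RS}. We need odd degrees too, so we give a
full proof.

\begin{theorem}\label{thm:families}
For~$D\geq2$, there is a~$D$-closed family if and only if~$\sos>D$.
\end{theorem}

\subsection{From pseudoexpectations to families}

Let~$E$ be a pseudoexpectation of degree~$D$, and let~$Y_W=E(X_W)$,
entrywise. By the axioms, summing~$Y_W(u,v)$ over~$u_i$, or over~$v_i$,
gives the corresponding entry of~$Y_{W\setminus\{i\}}$.
Moreover~$Y_W(u,v)=0$ if some atomic tensor takes different values at~$u$
and~$v$. Regarding the components of tensors as column vectors, define
\begin{equation*}
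\Fam(W)=\{f: f_G=Y_Wf_H\text{ and }f_H=Y_W^Tf_G\}.
\end{equation*}
The two properties of~$Y_W$ show that~$1\in\Fam(W)$ and that~(C1) holds,
and~$Y_\emptyset=1$ gives~(C3).

For~(C2), write~$W=PQZ$ with~$|P|,|Q|\leq t$ and~$|Z|\leq z$. The axioms
give~$X_QX_Q^T\approx_{2t}\mathrm{I}$ and~$X_P^TX_P\approx_{2t}\mathrm{I}$.
Expanding the squared Frobenius norm, we get
\begin{equation}\label{eq:form}
\sum_{a\in U^Z,\,b\in V^Z}E\big(x_{ab}\,\lVert\Delta_{P|Q}(f^{ab})\rVert^2\big)
=\lVert f_G\rVert^2+\lVert f_H\rVert^2-2f_G^TY_Wf_H.
\end{equation}
So the right-hand side is a positive semidefinite quadratic form in~$f$.
Its zeros form its kernel, which is~$\Fam(W)$. Let~$\mathscr{N}_{ab}$ be
the set of all~$p$ of degree at most~$t$ with~$E(x_{ab}p^2)=0$. For the
same reason, this is a vector space. By~\eqref{eq:form}, $f\in\Fam(W)$ if
and only if, for all~$a$ and~$b$, the entries of~$\Delta_{P|Q}(f^{ab})$
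lie in~$\mathscr{N}_{ab}$. This holds for every admissible choice
of~$P,Q,Z$. Now~(C2) follows by applying~\eqref{eq:leibniz} to~$f^{ab}$
and~$g^{ab}$.

\subsection{From families to pseudoexpectations}

Let~$\Fam$ be~$D$-closed. By~\eqref{eq:inner}, the two components define
the same inner product on~$\Fam(W)$, and it is positive definite. Take an
orthonormal basis~$f^1,\ldots,f^r$ and set
\begin{equation*}
\textstyle Y_W(u,v)=\sum_jf^j_G(u)f^j_H(v).
\end{equation*}
The matrix~$Y_W$ maps~$f_H$ to~$f_G$ for each~$f\in\Fam(W)$, and it
vanishes on the orthogonal complement of these~$f_H$. Let~$\Theta$ be an
elementary operation from~$W$-tensors to~$W'$-tensors. Its adjoint is
also elementary, so~$\Theta_H$ maps the orthogonal complement for~$W$
into the one for~$W'$. Hence~$\Theta_GY_W=Y_{W'}\Theta_H$.

For renamings, this identity says that~$E(x_{uv}):=Y_W(u,v)$ is well
defined on monomials, and~(C3) gives~$E(1)=1$. For atomic tensors, it
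says that~$E$ vanishes on the multiples of the axioms~$x_{uv}x_{u'v'}$.
For sums and dummy labels, it says that~$E$ vanishes on the multiples of
the linear axioms. The Boolean axioms follow, since for a variable~$x_{uv}$
and a monomial~$m$ we get
$E(x_{uv}m)=\sum_{v'}E(x_{uv}x_{uv'}m)=E(x_{uv}^2m)$.

It remains to check positivity. Let~$W=ABZ$ with~$|A|=|B|=t$
and~$|Z|=z$. View~$f_G$ as a block-diagonal matrix with one~$U^t\times
U^t$ block for each~$a\in U^Z$, and view~$f_H$ likewise. By~(C1)
and~(C2), $\Fam(W)$ is then closed under transposition and under matrix
multiplication, which we denote by a dot. Let~$\Gamma=\sum_jf^j_G\otimes
f^j_H$. This matrix is block-diagonal, and its block at~$(a,b)$ has the
entries~$E(x_{ab}x_{uv}x_{u'v'})$ for~$u,u'\in U^t$ and~$v,v'\in V^t$. In
particular it is symmetric.

For~$h\in\Fam(W)$, left multiplication by~$h^T$ is the adjoint of left
multiplication by~$h$. Therefore
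$\sum_j(h\cdot f^j)_G\otimes f^j_H=\sum_jf^j_G\otimes(h^T\cdot f^j)_H$.
Taking~$h=f^i$ we get
\begin{equation*}
\Gamma^2=\sum_i(\mathrm{I}\otimes f^i_H)\sum_j(f^i\cdot f^j)_G\otimes f^j_H
=\Lambda\Gamma,\qquad\text{where }
\Lambda=\mathrm{I}\otimes\sum_if^i_H(f^i_H)^T\succeq0.
\end{equation*}
If~$\xi$ is a unit eigenvector of~$\Gamma$ with eigenvalue~$\lambda$,
then~$\lambda^2=\lambda\,\xi^T\Lambda\xi$, so~$\lambda\geq0$.
Thus~$\Gamma\succeq0$.

By the linear axioms, each~$p$ of degree at most~$t$ is~$\approx_t$ to a
combination of monomials of degree exactly~$t$.
Hence~$E(x_{ab}p^2)\geq0$ for all~$a\in U^Z$ and~$b\in V^Z$. If~$z=1$, the
multipliers~$1$ and~$1-x_{ab}$ are covered too, because they
are~$\approx_1$ to sums of variables. If~$z=0$, the multipliers~$y\neq1$
are covered because~$yp^2\approx_D(yp)^2$. So~$E$ is a pseudoexpectation,
and Theorem~\ref{thm:families} is proved.

\section{The Simulations}\label{sec:simulations}

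In this section we prove the inequalities~\eqref{eq:main1},
\eqref{eq:main2} and~\eqref{eq:main3}.

\subsection{Sums-of-Squares and Sherali-Adams}

We begin with the collapse of~\cite{AF}, with the constant of~\cite{RS}
and for all degrees.

\begin{proposition}\label{prop:lift}
Let~$D\geq2$. If~$\sa>\floor{3D/2}$, then~$\sos>D$.
\end{proposition}

\begin{proof}
Let~$k=3t+z$, so that~$G\equiv^kH$. For~$|W|\leq k$, let~$\Fam(W)$ consist
of the tensors whose value at a tuple, of either graph, depends only on
its type in~$k$-variable counting logic. These spaces are closed under
pointwise products and elementary operations, and they satisfy~(C3). A
contraction involves at most~$k$ labels, so it is a composition of such
operations. Apply Theorem~\ref{thm:families}.
\end{proof}

The normalized indicators of the types form an orthonormal basis here.
So~$E(x_{uv})$ is~$0$ if~$u$ and~$v$ have different types, and otherwise
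it is the reciprocal of the number of tuples of~$G$ of their type. This is
the linear programming solution used in~\cite{BG}, which therefore serves
as an explicit lifting of the kind asked for at the end of~\cite{AF}.

For the other direction, let~$k\geq1$. Call a~$D$-closed family
\emph{$k$-multiplicative} if~$k+1\leq D$ and if~$fg\in\Fam(Wi)$
whenever~$|W|=k$, $i$ is a further label, $f\in\Fam(Wi)$
and~$g\in\Fam(W)$.

\begin{lemma}\label{lem:eliminate}
If there is a~$k$-multiplicative family, then~$\sa>k+1$.
\end{lemma}

\begin{proof}
Let~$F$ have treewidth at most~$k$, and use its vertices as labels. The
pair $(\hom(F,G),\hom(F,H))$ is the sum, over all labels, of the product of
the factors~$[i\sim j]$ for the edges~$ij$ of~$F$. We evaluate it by
variable elimination: at each stage we multiply the factors that contain
the next label, and sum that label out. By the bound on the treewidth,
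the labels can be ordered so that each stage involves at most~$k+1$ of
them. Every factor is then atomic or has at most~$k$ labels. Starting from
the tensor~$1$ and multiplying by one factor at a time, we stay
in~$\Fam$. If a stage has fewer labels, we pad it with dummy labels, which
we later sum out and compensate for by dividing by~$n$. By~(C3) we
get~$\hom(F,G)=\hom(F,H)$, and Theorem~\ref{thm:known} applies.
\end{proof}

\begin{proposition}\label{prop:sos}
Let~$D\geq2$ and~$k\geq1$ satisfy~$2k+1\leq\ceil{3D/2}$, or let~$D=4$
and~$k=3$. If~$\sos>D$, then~$\sa>k+1$. In particular,
$\sos\leq\floor{(4\,\sa-1)/3}$.
\end{proposition}

\begin{proof}
Let~$\Fam$ be~$D$-closed, and suppose first that~$2k+1\leq3t+2z$.
Then~$k+1\leq D$. We show that~$\Fam$ is~$k$-multiplicative.
Let~$f\in\Fam(Wi)$ and~$g\in\Fam(W)$ with~$|W|=k$. Write~$W=W_1W_2W_3Z$
with~$|Z|=z$ and~$|W_1|=|W_3|=\max\{0,k-z-t\}$. Since~$2(k-z)+1\leq3t$, this
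is possible, and each of
\begin{equation*}
A=W_1W_3\,i,\qquad B=W_1'W_2',\qquad C=W_2W_3'
\end{equation*}
has at most~$t$ labels. By~(C1) we have
\begin{align*}
f(W_1,W_2',W_3,Z,i)\,[W_1=W_1']&\in\Fam(ABZ),\\
g(W_1',W_2,W_3',Z)\,[W_2=W_2']&\in\Fam(BCZ).
\end{align*}
Their contraction is~$f(W_1,W_2,W_3,Z,i)\,g(W_1,W_2,W_3',Z)$.
Identifying~$W_3'$ with~$W_3$ gives~$fg$. Now apply
Lemma~\ref{lem:eliminate}. The last assertion is the case~$k=\sa-1$
and~$D=\floor{4k/3}+1$.

Let now~$D=4$ and~$k=3$. The same computation, without~$i$ and with
singletons~$W_1,W_2,W_3$, shows that~$\Fam$ is closed under products of
tensors on the same three labels. A stage of the elimination in
Lemma~\ref{lem:eliminate} therefore amounts to forming
$\sum_ef_1(b,c,e)f_2(a,c,e)f_3(a,b,e)$ with~$f_1,f_2,f_3$ in~$\Fam$.
Contracting~$f_1(b,c,e')[c=c']$ with~$f_2(a,c',e)[e=e']$ over~$\{c',e'\}$
gives~$h=f_1f_2$. Contracting~$h(a,b',c,e)$ with~$f_3(a',b,e)[b=b']$
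over~$\{b',e\}$, and identifying~$a'$ with~$a$, gives the sum.
\end{proof}

\subsection{Polynomial Calculus}

The next proposition uses the argument of Berkholz~\cite{Berkholz}. The
multipliers~$x$ and~$1-x$ allow us to save on the degree.

\begin{proposition}\label{prop:berkholz}
We have~$\sos\leq2\,\pc-1$.
\end{proposition}

\begin{proof}
Let~$d\geq2$, and let~$E$ be a pseudoexpectation of degree~$2d-1$. We claim
that~$E(pr)=0$ for every line~$p$ of a derivation of degree~$d$ and
every~$r$ of degree at most~$d-1$. This excludes~$p=1$. The claim is clear
for axioms and linear combinations. If~$xp$ is derived from~$p$,
then~$\deg p\leq d-1$, so~$0\leq E(xp^2)\leq E(p^2)=0$. The Cauchy-Schwarz
inequality for the form~$(p,r)\mapsto E(xpr)$ gives~$E(xpr)=0$.
\end{proof}

We turn to the converse. Fix~$d\geq2$. A tensor~$f$ is \emph{derivable
at}~$P|Q$ if~$|P|,|Q|\leq d$ and every entry of~$\Delta_{P|Q}(f)$ has
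a~PC derivation of degree~$d$. The split is \emph{narrow}
if~$|P|,|Q|\leq d-1$.

\begin{lemma}\label{lem:rules}
Let~$f$ be derivable at~$P|Q$.
\begin{enumerate}\itemsep=0pt
\item If~$g$ is derivable at~$Q|R$, then~$\sum_Qfg$ is derivable
  at~$P|R$.
\item Derivability is preserved by every elementary operation that
  involves only one side of the split and leaves that side with at
  most~$d$ labels.
\item If~$P|Q$ is narrow and~$j,j'$ are new labels, then~$f\,[j=j']$ is
  derivable at~$Pj|Qj'$.
\item If~$P|Q$ is narrow, then derivability is preserved by
  \emph{copying} a label~$i$ to the other side, that is, adding a
  label~$i'$ there and multiplying by~$[i=i']$; by \emph{moving} a label
  to the other side; and by multiplying by any atomic tensor.
\end{enumerate}
\end{lemma}

\begin{proof}
Point~1 is~\eqref{eq:leibniz}. For point~2, an operation that changes~$P$
into~$P'$ is left multiplication by a pair of
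matrices~$(\Theta_G,\Theta_H)$, and
\begin{equation*}
\Delta_{P'|Q}(\Theta f)=\Theta_G\Delta_{P|Q}(f)+(\Theta_GX_P-X_{P'}\Theta_H)f_H.
\end{equation*}
The bracket is zero for a renaming. It is~$\approx_d0$ by the
axioms~$x_{uv}x_{u'v'}$ for an atomic tensor, and by the linear axioms for
a sum or a dummy label. The side~$Q$ is symmetric. In point~3 the entries
to be derived are the entries of~$\Delta_{P|Q}(f)$, which have degree at
most~$d-1$, multiplied by single variables. For point~4, to
copy~$i\in P$, apply point~3 and identify~$j$ with~$i$. To move~$i$, copy
it and sum out the original. To multiply by an atomic tensor whose labels
are on different sides, copy one of them, multiply, and sum out the copy.
\end{proof}

Note that~$1$ is derivable at~$\emptyset|\emptyset$, and so, by point~2, at
every split whose sides have at most~$d$ labels.

\begin{proposition}\label{prop:pcfamily}
Let~$d\geq3$ and~$\pc>d$. For~$|W|\leq2d-3$, let~$\Fam(W)$ be the set
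of~$W$-tensors that are derivable at some narrow split. Then these tensors
are derivable at every narrow split, and~$\Fam$ is~$(2d-3)$-closed.
In particular,~$\sos>2d-3$.
\end{proposition}

\begin{proof}
If~$1\leq|W|\leq2d-3$, the possible sizes of~$P$ in a narrow split
of~$W$ form an interval with at least two elements. Hence any two narrow
splits are connected by moving one label at a time through narrow splits,
and Lemma~\ref{lem:rules} gives the first claim. It follows that~$\Fam(W)$
is a vector space. Condition~(C1) follows from points~2 and~4 of the
lemma; a dummy label is added on the smaller side.

For~(C2) we have~$t=d-2$ and~$z=1$. The tensor~$f$ is derivable
at~$AZ|B$. Copying~$Z$, we see that~$f\,[Z=Z']$ is derivable at~$AZ|BZ'$.
The tensor~$g$, with~$Z$ renamed, is derivable at~$BZ'|C$. By point~1 the
contraction is derivable at the narrow split~$AZ|C$.

Finally, $\Delta_{\emptyset|\emptyset}(f)$ is the constant~$f_G-f_H$.
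Since~$\pc>d$, condition~(C3) holds.
\end{proof}

Combining this with Proposition~\ref{prop:sos} would
give~\eqref{eq:main3} up to an additive constant. To get the exact bound
we let the middle index of a matrix product have the full~$d$ labels.

\begin{proposition}\label{prop:pc}
If~$\sa\geq5$, then~$\pc\leq\floor{2\,\sa/3}+1$.
\end{proposition}

\begin{proof}
Let~$k=\sa-1\geq4$ and~$d=\ceil{(2k+3)/3}=\floor{2\,\sa/3}+1$.
Then~$d\leq k\leq2d-4$. Suppose that~$\pc>d$. We show that the family of
Proposition~\ref{prop:pcfamily} is~$k$-multiplicative, which contradicts
Lemma~\ref{lem:eliminate}.

Let~$f\in\Fam(Wi)$ and~$g\in\Fam(W)$ with~$|W|=k$. Write~$W=W_1W_2W_3$
with
\begin{equation*}
|W_1|=k-d+1,\qquad|W_2|=2d-1-k,\qquad|W_3|=k-d.
\end{equation*}
Then~$|W_1W_2|=d$, $|W_2W_3|=d-1$ and~$|W_1W_3\,i|=2k-2d+2\leq d-1$.
Start with~$f$ at the narrow split~$W_1W_3\,i\,|\,W_2'$, and copy the
labels of~$W_1$ one at a time. Start with~$g$ at the narrow
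split~$W_1'\,|\,W_2W_3'$, and copy the labels of~$W_2$ one at a time. The
split is narrow before each copy. We obtain tensors that are derivable
at~$W_1W_3\,i\,|\,W_1'W_2'$ and at~$W_1'W_2'\,|\,W_2W_3'$. Their matrix
product
\begin{equation*}
f(W_1,W_2,W_3,i)\,g(W_1,W_2,W_3')
\end{equation*}
is derivable at the narrow split~$W_1W_3\,i\,|\,W_2W_3'$.
If~$W_3=\emptyset$ we are done. Otherwise, move one label of~$W_3'$ to the
left and identify it with its original. The split is narrow again and has
at most~$2d-3$ labels, so the result is in~$\Fam$. By~(C1) we can identify
the remaining labels of~$W_3'$ with their originals.
\end{proof}

\subsection{Counting cliques}

Both systems count cliques in the lowest degree that
Propositions~\ref{prop:lift} and~\ref{prop:berkholz} permit. For even SOS
degrees this was observed in~\cite{RS}.

\begin{lemma}\label{lem:cliques}
If~$m\geq2$ and~$\hom(K_m,G)\neq\hom(K_m,H)$, then~$\sos\leq\ceil{2m/3}$
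and~$\pc\leq\ceil{(m+2)/3}$.
\end{lemma}

\begin{proof}
Let~$\kappa(W)$ be the product of the tensors~$[i\sim j]$ over distinct
labels~$i,j\in W$. If~$D=\ceil{2m/3}$, then~$m\leq3t+z$, so we can
write~$V(K_m)=ABCZ$ as in~(C2). In a~$D$-closed family we could
contract~$\kappa(ABZ)$ with~$\kappa(BCZ)$, multiply by~$\kappa(AC)$, and
sum out all labels, contradicting~(C3).

If~$d=\ceil{(m+2)/3}$, write~$V(K_m)=ABCj$ with~$|A|,|B|,|C|\leq d-1$. By
Lemma~\ref{lem:rules}, $\kappa(AB)$ is derivable at~$A|B$, and
then~$\kappa(ABj)[j=j']$ is derivable at~$Aj|Bj'$. Multiply three such
matrices, going from~$A$ to~$B$ to~$C$ to~$A'$, and sum out the two
remaining copies of~$j$. This shows that
$\sum_{B,C,j}\kappa(ABj)\kappa(BCj)\kappa(CA'j)$ is derivable at the narrow
split~$A|A'$. Multiplying by~$[A=A']$ and summing out all labels derives
the non-zero constant~$\hom(K_m,G)-\hom(K_m,H)$.
\end{proof}

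\section{The Lower Bounds}\label{sec:lower}

In this section we construct the pairs of graphs on which the simulations
are tight. We use~$+$ for the symmetric difference of sets.

\subsection{Parity graphs}

Let~$F$ be a connected graph with at least two vertices, one of which is
called~$w_0$. For~$S\subseteq V(F)$, the \emph{cut}~$\delta(S)$ is the set
of edges with exactly one end in~$S$. A cut determines~$S$ up to
complement. Let~$\sgn(S)=-1$ if~$w_0\in S$, and~$\sgn(S)=1$ otherwise.

The \emph{pair over~$F$} is the following uncoloured form of the
construction in~\cite{CFI}, as in~\cite{Roberson}. The vertices of~$G$ are
the~$(w,a)$ with~$w\in V(F)$ and~$a\in\Ftwo^{\delta(w)}$ of even parity.
Those of~$H$ are the same, except that the parity is odd for~$w=w_0$. In
both graphs, $(w,a)$ and~$(w',a')$ are adjacent if~$e=ww'$ is an edge
of~$F$ and~$a_e=a'_e$.

\begin{lemma}[\cite{Roberson}]\label{lem:hom}
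For the pair over~$F$ we have~$\hom(F',G)\geq\hom(F',H)$ for every
graph~$F'$, with strict inequality for~$F'=F$.
\end{lemma}

\begin{proof}
The lifts of a homomorphism~$F'\to F$ to~$G$ are the solutions of a
homogeneous linear system over~$\Ftwo$. Its lifts to~$H$ are the solutions
of a system with the same left-hand sides. For the identity map the latter
system is inconsistent.
\end{proof}

\begin{proposition}\label{prop:complete}
For~$m\geq3$, the pair over~$K_m$ has~$\sa=m$, $\sos=\ceil{2m/3}$
and~$\pc=\ceil{(m+2)/3}$.
\end{proposition}

\begin{proof}
The upper bounds follow from Lemma~\ref{lem:hom}, Theorem~\ref{thm:known}
and Lemma~\ref{lem:cliques}. By Propositions~\ref{prop:lift}
and~\ref{prop:berkholz} we have~$\sa\leq\floor{3\,\sos/2}\leq3\,\pc-2$. So
it suffices to show that~$G\equiv^{m-1}H$, which is standard. Duplicator
maintains a vector~$\zeta\in\Ftwo^{E(K_m)}$ such
that~$(w,a)\mapsto(w,a+\zeta|_{\delta(w)})$ agrees with the pebbles and
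maps into~$H$ at every~$w$ except one, $w_1$, which lies under no pebble.
When a pair of pebbles is lifted, there is a second vertex~$w_2$ under no
pebble. She plays this map over all~$w\neq w_1$. Over~$w_1$ she plays the
map given by~$\zeta$ with the edge~$w_1w_2$ flipped, and she adopts this
new vector if Spoiler plays there.
\end{proof}

For the other lower bounds we pass to parity constraints. The
\emph{weight}~$\wt(M)$ of~$M\subseteq E(F)$ is the least number of vertices
that cover~$M$. It is subadditive. Let~$\chi_M$ be the
character~$\zeta\mapsto(-1)^{\sum_{e\in M}\zeta_e}$ of~$\Ftwo^{E(F)}$.
Let~$\varphi$ be the algebra homomorphism from polynomials to real
functions of~$\zeta$ that sends~$x_{(w,a),(w',b)}$ to~$0$ if~$w\neq w'$,
and to the indicator of~$\zeta|_{\delta(w)}=a+b$ if~$w=w'$. The following
properties are immediate.
\begin{enumerate}\itemsep=0pt
\item The image of a variable is~$0/1$-valued, and it is a combination of
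  characters~$\chi_T$ with~$T\subseteq\delta(w)$ for a single~$w$. Hence
  a polynomial of degree~$e$ is sent to a combination of characters of
  weight at most~$e$.
\item The quadratic axioms are sent to~$0$.
\item Each linear axiom is sent
  to~$\frac12(\sgn(\{w\})\chi_{\delta(w)}-1)$ for some~$w$.
\end{enumerate}

The next lemma adapts the binomial method of~\cite{BGIP,BI} to this notion
of weight. Fix~$d\geq2$, and call~$M$ \emph{light} if~$\wt(M)\leq d-1$.
Let~$\Adm$ be a set of triples~$(B,B',S)$ in which~$B$ and~$B'$ are light
and~$\delta(S)=B+B'$. A \emph{step} is a triple~$(B+T,B'+T,S)$
with~$(B,B',S)\in\Adm$ and~$\wt(T)\leq1$. A \emph{chain} from~$M_0$
to~$M_r$ is a sequence of~$r\geq0$ steps~$(M_{j-1},M_j,S_j)$. We
write~$R_j=S_1+\cdots+S_j$, so that~$\delta(R_j)=M_0+M_j$.

\begin{lemma}\label{lem:chain}
Suppose that~$\Adm$ is symmetric in~$B$ and~$B'$, that it
contains~$(\emptyset,\delta(w),\{w\})$ for every~$w$, and that it contains
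no triple with~$S=V(F)$. Suppose also that~$(M_0,M_r,R_r)\in\Adm$ for
every chain with light ends. Then the pair over~$F$ has~$\pc>d$.
\end{lemma}

\begin{proof}
Let~$\mathscr{I}$ be the span of the binomials~$\chi_M-\sgn(S)\chi_{M'}$
for the steps~$(M,M',S)$. Being joined by a chain is an equivalence
relation on edge sets. In each class that has a light member, fix one such
member~$A$. For~$M$ in the class, put~$\rho(\chi_M)=\sgn(R_r)\chi_A$ for a
chain from~$M$ to~$A$. This does not depend on the chain. Indeed, a chain
from~$A$ to itself has~$\delta(R_r)=\emptyset$ and~$R_r\neq V(F)$, and
so~$R_r=\emptyset$. Let~$\rho$ vanish on the other classes, and extend it
linearly. Then~$\rho$ vanishes on~$\mathscr{I}$ and~$\rho(1)\neq0$.

It suffices to show that~$\varphi(p)\in\mathscr{I}$ for every line~$p$ of a
derivation of degree~$d$. This is clear for axioms and linear
combinations. If~$xp$ is derived from~$p$, then~$h=\varphi(p)$ is a
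combination of light characters, and~$\rho(h)=0$ by induction. By the
hypothesis on chains, $h=h-\rho(h)$ is a combination of
binomials~$\chi_B-\sgn(S)\chi_{B'}$ with~$(B,B',S)\in\Adm$.
So~$\varphi(x)h\in\mathscr{I}$.
\end{proof}

\subsection{Graphs with arms}

Both remaining base graphs have the following shape. There is a set~$I$ of
at least four \emph{arms} and a set~$J$ of \emph{strands}. Each arm~$i$
has a set~$J_i\subseteq J$ of strands that run through it. Let~$L=10|J|$.
The graph has a \emph{centre}~$j$ for each~$j\in J$, and
vertices~$(i,l,j)$ for~$i\in I$, $l\in[L]$ and~$j\in J_i$. For~$j\in J_i$,
the vertices~$j,(i,1,j),\ldots,(i,L,j)$ form a path in this order. Each
\emph{layer}~$\{(i,l,j):j\in J_i\}$ of each arm~$i$ is a clique. There are
no other edges.

We identify the strand~$j$ with the tree formed by the paths that start
at~$j$. Let~$\supp(M)$ be the set of strands that contain an edge of~$M$.
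The strands are vertex-disjoint, so~$|\supp(M)|\leq\wt(M)$.

A \emph{selection}~$\lambda$ picks one layer in each arm. It
\emph{fits}~$S\subseteq V(F)$ if each selected layer is contained in~$S$ or
disjoint from it. In that case~$\sigma_\lambda(S)$ is the set of arms whose
selected layer is contained in~$S$. If~$\lambda$ fits~$S$ and~$S'$, then it
fits~$S+S'$, and~$\sigma_\lambda(S+S')=\sigma_\lambda(S)+\sigma_\lambda(S')$.
If the cuts of several sets have total weight less than~$L$, then some
selection fits them all: pick layers that avoid the covering vertices.

\begin{lemma}\label{lem:selection}
Suppose that each arm has at least~$\alpha$ strands, that any two arms
share at least~$\beta$ strands, and that~$\wt(\delta(S))<\alpha+\beta$.
If~$\lambda$ and~$\lambda'$ fit~$S$, then~$\sigma_\lambda(S)$
and~$\sigma_{\lambda'}(S)$ are equal, or both contain at most one arm, or
both miss at most one arm.
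\end{lemma}

\begin{proof}
Pass from~$\lambda$ to~$\lambda'$ one arm at a time. Suppose that the
change in arm~$i$ alters~$\sigma=\sigma_\lambda(S)$. Then~$\delta(S)$
has~$\alpha$ disjoint edges inside arm~$i$, between the two layers. If one
of the other arms were in~$\sigma$ and another were not, their common
strands would give~$\beta$ further disjoint edges of~$\delta(S)$ outside
arm~$i$, which is impossible. So~$\sigma$ changes between~$\emptyset$
and~$\{i\}$, or between~$I$ and~$I\setminus\{i\}$.
\end{proof}

\subsection{Five arms}

For~$k\geq4$, let~$F_k$ be the graph with~$I=[5]$, $J=[k+1]$
and~$J_i=J\setminus\{i\}$. It is connected and has treewidth at most~$k$.
For the latter, take the set of centres as a bag, and sweep each arm by
advancing along one of its~$k$ strands at a time.

Call~$S$ \emph{small} if~$\wt(\delta(S))\leq2k-2$
and~$|\sigma_\lambda(S)|\leq2$ for a selection that fits~$S$. By
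Lemma~\ref{lem:selection}, with~$\alpha=k$ and~$\beta=k-1$, this does not
depend on the selection. The empty set and the singletons are small. Of the
two sides of a cut of weight at most~$2k-2$, exactly one is small. The
small sets play the role of a tangle in the sense of~\cite{RobSey}.

\begin{lemma}\label{lem:triple}
Let~$S$ and~$S'$ be small, with~$\delta(S)=A+B$ and~$\delta(S')=B+C$.
If~$\wt(A)+\wt(B)+\wt(C)\leq2k$ and~$\wt(A+C)\leq2k-2$, then~$S+S'$ is
small.
\end{lemma}

\begin{proof}
Suppose not, and let~$\lambda$ fit~$S$ and~$S'$. The
sets~$\sigma_\lambda(S)$ and~$\sigma_\lambda(S')$ have at most two elements
each, and their sum has at least three. So they are disjoint, and together
with the remaining arms they partition~$I$ into classes of sizes~$1$, $2$
and~$2$, in some order. Let~$\{i\}$ be the class of size one.

Each strand misses at most one arm, so each of the~$k$ strands~$j\neq i$
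runs through arms of all three classes. Being connected, it contains an
edge of each of~$A+B$, $B+C$ and~$A+C$. Hence it lies in at least two
of~$\supp(A)$, $\supp(B)$ and~$\supp(C)$. The strand~$i$ runs through two
classes, so it lies in at least one of them. The total weight is therefore
at least~$2k+1$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:five}
Let~$k\geq4$ and~$s=k+1$. The pair over~$F_k$ has~$\sa=s$,
$\sos=\floor{(4s-1)/3}$ and~$\pc=\floor{2s/3}+1$.
\end{proposition}

\begin{proof}
We first show that~$\sos>D$ for~$D=\floor{4k/3}$. Note
that~$3t+2z\leq2k$ and~$D\leq2k-2$. For~$\wt(M)\leq D$,
let~$\varepsilon(M)=\sgn(S)$ if~$M=\delta(S)$ with~$S$ small, and
let~$\varepsilon(M)=0$ if~$M$ is not a cut. By Lemma~\ref{lem:triple},
\begin{equation}\label{eq:cocycle}
\varepsilon(A+C)=\varepsilon(A+B)\,\varepsilon(B+C)
\end{equation}
whenever the three sums are cuts of weight at most~$D$
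and~$\wt(A)+\wt(B)+\wt(C)\leq2k$. As in~\cite{Grigoriev,Schoenebeck},
define~$E(p)$ by expanding~$\varphi(p)$ in characters and replacing
each~$\chi_M$ by~$\varepsilon(M)$. Then~$E(1)=1$, and~$E$ vanishes on the
multiples of the quadratic axioms. For the linear axioms we
need~$\varepsilon(M+\delta(w))=\sgn(\{w\})\,\varepsilon(M)$
when~$\wt(M)\leq D-1$. Both sides vanish if~$M$ is not a cut, and otherwise
this is~\eqref{eq:cocycle} for the sets~$M,\emptyset,\delta(w)$.

For positivity, note that~$\varphi(yp^2)=\varphi(yp)^2$. There is a
vertex~$w$ such that~$\varphi(yp)$ is a combination of characters~$\chi_M$
with~$M=A+T$, where~$\wt(A)\leq t$ and~$T\subseteq\delta(w)$, and
where~$T=\emptyset$ if~$z=0$. It suffices to show that the
matrix~$(\varepsilon(M+M'))$, indexed by these sets, is positive
semidefinite. The sum of any two of them has weight at most~$D$. Given
three of them, add the part~$T$ of the first to all three. This preserves
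their pairwise sums and leaves total weight at most~$3t+2z\leq2k$, so
\eqref{eq:cocycle} applies if those sums are cuts. The matrix is
block-diagonal for the equivalence relation ``$M+M'$ is a cut''. In the
block of~$M_0$ its entries
are~$\varepsilon(M+M_0)\,\varepsilon(M'+M_0)$, so each block is positive
semidefinite. Hence~$\sos\geq\floor{4k/3}+1=\floor{(4s-1)/3}$.

Next let~$d=\floor{2s/3}$, so that~$3d-2\leq2k$ and~$2d-1\leq2k-2$.
Let~$\Adm$ consist of all triples~$(B,B',S)$ with~$B,B'$ light,
$\delta(S)=B+B'$ and~$S$ small. We check by induction that every~$R_j$ is
small in a chain with~$M_0$ light. Let the~$j$-th step
be~$(B+T,B'+T,S_j)$. Then~$\delta(R_{j-1})=(M_0+T)+B$
and~$\delta(S_j)=B+B'$. The sets~$M_0+T$, $B$ and~$B'$ have total weight at
most~$3d-2$, and~$\wt(M_0+T+B')\leq2d-1$. So~$R_j$ is small by
Lemma~\ref{lem:triple}. Lemma~\ref{lem:chain} gives~$\pc>d$.

Finally, $\sa\leq s$ by Lemma~\ref{lem:hom} and Theorem~\ref{thm:known}.
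The lower bound on~$\sos$ and Proposition~\ref{prop:sos} force~$\sa=s$.
Propositions~\ref{prop:sos} and~\ref{prop:pc} give the matching upper
bounds.
\end{proof}

\subsection{Four arms}

In Proposition~\ref{prop:pcfamily} the splits of a tensor were
interchangeable only up to~$2d-3$ labels. The last example shows that this
limitation is real. It is built so that PC of degree~$t+1$ derives two
contradictory relations on~$2t$ labels, but at splits that it cannot
transform into each other.

\begin{proposition}\label{prop:four}
For every~$t\geq6$ there is a pair of graphs with~$\sos=2t$
and~$\pc=t+2$.
\end{proposition}

\begin{proof}
Let~$F$ have four arms and~$4t$ strands, each of which runs through exactly
two arms, with
\begin{gather*}
|J_1\cap J_2|=|J_3\cap J_4|=t,\qquad|J_1\cap J_3|=|J_2\cap J_4|=3,\\
|J_1\cap J_4|=|J_2\cap J_3|=t-3.
\end{gather*}
For a set~$\sigma$ of arms, let~$\partial\sigma=\sum_{i\in\sigma}J_i$ be the
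set of strands with exactly one arm in~$\sigma$.
Put~$N=\partial\{1,2\}=\partial\{3,4\}$ and~$N_i=N\cap J_i$.
Then~$|J_i|=|N|=2t$ and~$|N_i|=t$. Both~$N_1,N_2$ and~$N_3,N_4$
partition~$N$, and distinct~$N_i$ share at most~$t-3$ strands. The other
sets~$\sigma$ of two arms have~$|\partial\sigma|\geq2t+6$.

We show that the pair over~$F$ has~$\sos\leq2t$ and~$\pc>t+1$. Equality in
both then follows from Proposition~\ref{prop:pcfamily}.

Suppose that~$\Fam$ is a~$2t$-closed family. Let~$f_i$ be
the~$J_i$-tensor that counts the homomorphisms from arm~$i$, together with
its centres, that have given values on the centres. It is obtained from~$1$
by~$L$ rounds of multiplying by~$\kappa(J_i)$ and applying the adjacency
matrix to every label. The latter takes two contractions with products of
atomic tensors, one for each half of~$J_i$. So~$f_i\in\Fam(J_i)$.
Contracting~$f_1$ with~$f_2$ over~$J_1\cap J_2$, and~$f_3$ with~$f_4$
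over~$J_3\cap J_4$, gives two tensors in~$\Fam(N)$ whose inner product
counts the homomorphisms from~$F$. By~\eqref{eq:inner} this contradicts
Lemma~\ref{lem:hom}. Hence~$\sos\leq2t$.

For the lower bound let~$d=t+1$. Consider a set~$S$
with~$\wt(\delta(S))\leq2t+1$. We now call~$S$ \emph{small}
if~$|\sigma_\lambda(S)|\leq1$, and \emph{of type~$\sigma$}
if~$\sigma_\lambda(S)=\sigma$ has two elements. By
Lemma~\ref{lem:selection}, with~$\alpha=2t$ and~$\beta=3$, neither notion
depends on the fitting selection~$\lambda$. Let~$\pi_\lambda(M)$ be the set
of strands that contain an odd number of edges of~$M$ between their two
selected layers. The map~$\pi_\lambda$ is additive,
$\pi_\lambda(M)\subseteq\supp(M)$,
and~$\pi_\lambda(\delta(S))=\partial\sigma_\lambda(S)$ if~$\lambda$
fits~$S$. In particular, let~$B$ and~$B'$ be light,
let~$\delta(S)=B+B'$ with~$S$ of type~$\{1,2\}$ or~$\{3,4\}$, and
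let~$\lambda$ fit~$S$. Then~$\pi_\lambda(B)+\pi_\lambda(B')=N$, and so
\begin{equation}\label{eq:rigid}
\pi_\lambda(B)=\supp(B)\ \text{ and }\ \pi_\lambda(B')=\supp(B')
\ \text{ partition $N$ into two halves}.
\end{equation}

Let~$\Adm$ consist of the triples~$(B,B',S)$, with~$B,B'$ light
and~$\delta(S)=B+B'$, such that either~$S$ is small, or~$S$ has
type~$\{1,2\}$ or~$\{3,4\}$ and~$\supp(B)=N_i$ for an arm~$i$ in its type.
By~\eqref{eq:rigid} this set is symmetric. To apply Lemma~\ref{lem:chain}
it remains to consider a chain with light ends~$M_0$ and~$M_r$. Note
that~$\wt(\delta(R_j))\leq2t+1$ for all~$j$. Say that~$M_0$ is
\emph{attached} to the arm~$i$ if~$\pi_\lambda(M_0)\subseteq N_i$
and~$|\pi_\lambda(M_0)|\geq t-1$ for some~$\lambda$ that fits~$R_r$. It is
attached to at most one arm, since otherwise
$|\supp(M_0)|\geq2(t-1)-(t-3)>t$.

\begin{claim}\label{claim:attached}
For every~$j$, either~$R_j$ is small, or it has type~$\{1,2\}$
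or~$\{3,4\}$ and~$M_0$ is attached to an arm in its type.
\end{claim}

\begin{proof}
The set~$R_0=\emptyset$ is small. Let the~$j$-th step
be~$(B+T,B'+T,S_j)$, and let~$\lambda$ fit~$R_{j-1}$, $S_j$ and~$R_r$.
Let~$\sigma$, $\tau$ and~$\sigma'=\sigma+\tau$ be the values
of~$\sigma_\lambda$ at~$R_{j-1}$, $S_j$ and~$R_j$, and
let~$P=\pi_\lambda(M_0)$. Then~$|P|\leq t$, and the sets
\begin{equation*}
\pi_\lambda(M_{j-1})=P+\partial\sigma,\qquad
\pi_\lambda(M_j)=P+\partial\sigma'
\end{equation*}
have at most~$t+1$ elements. So each of~$\partial\sigma$
and~$\partial\sigma'$ has at most~$2t+1$ elements, and is~$\emptyset$, $N$
or some~$J_i$. If~$K$ is one of these two sets and is non-empty,
then~$|K|=2t$ and~$|P+K|\leq t+1$
give~$|P\cap K|\geq t-1+|P\setminus K|$. Since~$|P|\leq t$, this implies
\begin{equation}\label{eq:inside}
P\subseteq K\quad\text{and}\quad|P|\geq t-1.
\end{equation}
There is nothing to prove if~$\tau=\emptyset$ or~$|\sigma'|\leq1$. In each
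remaining case we either find the required attachment or reach a
contradiction.

Suppose that~$\tau=\{i\}$. If~$\sigma=\{h\}$ with~$h\neq i$,
then~$\partial\sigma'=N$, and~\eqref{eq:inside}
gives~$P\subseteq J_h\cap N=N_h$. So~$M_0$ is attached to~$h\in\sigma'$.
If~$|\sigma|=2$ and~$i\notin\sigma$, then~$\partial\sigma'=J_h$ for the
fourth arm~$h$, and again~$P\subseteq N_h$. So~$M_0$ is attached
to~$h\notin\sigma$, against the induction hypothesis.

Suppose that~$\tau=\{i,i'\}$, with~$\supp(B)=N_i$ and~$\supp(B')=N_{i'}$.
By~\eqref{eq:rigid},
\begin{equation*}
P+\partial\sigma=N_i+\pi_\lambda(T),\qquad
P+\partial\sigma'=N_{i'}+\pi_\lambda(T),\qquad|\pi_\lambda(T)|\leq1.
\end{equation*}
If~$\sigma=\emptyset$, the first equation and~$|P|\leq t$ show that~$M_0$
is attached to~$i\in\sigma'$. If~$\sigma$ is the complement of~$\tau$,
then~$\partial\sigma'=\emptyset$, and the second equation shows that~$M_0$
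is attached to~$i'\notin\sigma$, against the induction hypothesis. Finally,
let~$\sigma=\{h\}$ with~$h\notin\tau$, and let~$h'$ be the fourth arm.
Then~$\partial\sigma'=J_{h'}$. By~\eqref{eq:inside}, $P$ is contained
in~$J_h\cap J_{h'}$, which is disjoint from~$N$.
So~$N_h\subseteq P+J_h=N_i+\pi_\lambda(T)$. This is impossible,
since~$|N_h\setminus N_i|\geq3$.
\end{proof}

If~$R_r$ is small, then~$(M_0,M_r,R_r)\in\Adm$. Otherwise
Claim~\ref{claim:attached} gives an arm~$i$ in the type of~$R_r$ and a
selection~$\lambda$ that fits~$R_r$ with~$\pi_\lambda(M_0)\subseteq N_i$.
By~\eqref{eq:rigid} we get~$\supp(M_0)=N_i$, so the triple is in~$\Adm$
again. Lemma~\ref{lem:chain} gives~$\pc>t+1$.
\end{proof}

\section{The Full Cycle}\label{sec:cycle}

We can now replace the cycle~\eqref{eq:old} by optimal bounds.

\begin{theorem}\label{thm:ranges}
Let~$G$ and~$H$ be non-isomorphic graphs with~$\sa=s\geq5$. Then
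\begin{equation*}
\ceil{2s/3}\leq\sos\leq\floor{(4s-1)/3}\qquad\text{and}\qquad
\ceil{(s+2)/3}\leq\pc\leq\floor{2s/3}+1.
\end{equation*}
For every~$s\geq5$, every integer in either range is attained by some pair
of graphs with~$\sa=s$.
\end{theorem}

\begin{proof}
Propositions~\ref{prop:lift} and~\ref{prop:berkholz}
give~$s\leq\floor{3\,\sos/2}\leq3\,\pc-2$, and hence the lower bounds. The
upper bounds are Propositions~\ref{prop:sos} and~\ref{prop:pc}.

For the second part, let~$m\geq s$. Let~$(G_1,H_1)$ be the pair
over~$F_{s-1}$ and~$(G_2,H_2)$ the pair over~$K_m$. Let~$G$ be the disjoint
union of~$G_1$ and~$G_2$, and~$H$ that of~$H_1$ and~$H_2$. We claim that
this pair has~$\sa=s$ and
\begin{equation*}
\sos=\min\{\floor{(4s-1)/3},\ceil{2m/3}\},\qquad
\pc=\min\{\floor{2s/3}+1,\ceil{(m+2)/3}\}.
\end{equation*}
As~$m$ varies, these values cover both ranges.

By Lemma~\ref{lem:hom}, each of the connected graphs~$F_{s-1}$ and~$K_m$
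has more homomorphisms to~$G$ than to~$H$. Moreover, $\equiv^{s-1}$ is
preserved by disjoint unions. So~$\sa=s$, and the upper bounds follow from
the first part and Lemma~\ref{lem:cliques}.

For the lower bounds, set to zero the variables that pair~$G_1$ with~$H_2$
or~$G_2$ with~$H_1$. This turns~$\ISO(G,H)$ into the union
of~$\ISO(G_1,H_1)$ and~$\ISO(G_2,H_2)$, which have disjoint variables. By
Propositions~\ref{prop:complete} and~\ref{prop:five}, it suffices to check
that the union is refuted in a given degree only if one of its parts is.
Write monomials as~$m_1m_2$, according to the two sets of variables.
If~$E_1$ and~$E_2$ are pseudoexpectations of degree~$D$ for the parts,
then~$E_1(m_1)E_2(m_2)$ defines one for the union, because its moment
matrices are principal submatrices of Kronecker products of theirs. If
neither part has a PC refutation of degree~$d$, let~$\rho_i$ be reduction
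modulo the space of polynomials derivable from part~$i$ in degree~$d$, with
respect to a graded monomial order. This is a linear projection that fixes~$1$
and does not increase degrees, and~$\rho_i(xp)=\rho_i(x\rho_i(p))$
for~$\deg p<d$. The linear map given
by~$\rho(m_1m_2)=\rho_1(m_1)\rho_2(m_2)$ inherits this identity and vanishes
on the axioms. So it vanishes on all lines of a derivation of degree~$d$,
while~$\rho(1)=1$.
\end{proof}

\begin{theorem}\label{thm:collapse}
For all non-isomorphic graphs of the same order,
\begin{equation*}
2\,\pc-4\;\leq\;\sos\;\leq\;2\,\pc-1.
\end{equation*}
Each of the four possible values of~$2\,\pc-\sos$ occurs with~$\pc$
arbitrarily large.
\end{theorem}

\begin{proof}
The upper bound is Proposition~\ref{prop:berkholz}. The lower bound is
trivial for~$\pc\leq3$, and otherwise it is
Proposition~\ref{prop:pcfamily} with~$d=\pc-1$. By
Proposition~\ref{prop:five}, the difference is~$1$, $2$ and~$3$ for the
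pair over~$F_k$ when~$k$ is congruent to~$0$, $1$ and~$2$ modulo~$3$,
respectively. It is~$4$ in Proposition~\ref{prop:four}.
\end{proof}

For the relaxations themselves the answer is exact at every level.

\begin{corollary}\label{cor:levels}
Let~$k(t)=\ceil{3t/2}$ for positive integers~$t\neq2$, and let~$k(2)=4$.
If the level-$t$ Lasserre relaxation of~$\ISO(G,H)$ is feasible, then so is
the level-$k(t)$ Sherali-Adams relaxation. For no~$t$ can~$k(t)$ be
replaced by~$k(t)+1$.
\end{corollary}

\begin{proof}
The implication is Proposition~\ref{prop:sos} with~$D=2t$ and~$k=k(t)-1$.
For~$t\geq2$ we have~$k(t)\geq4$, and the pair over~$F_{k(t)}$
has~$\sa=k(t)+1$ and~$\sos=\floor{4k(t)/3}+1>2t$. For~$t=1$, Neuen and
Seppelt~\cite[Corollary~1.8]{NS} proved that there are graphs
with~$G\not\equiv^3H$ whose level-$1$ Lasserre relaxation is feasible.
\end{proof}

The hypothesis~$s\geq5$ in Theorem~\ref{thm:ranges} is needed for
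optimality. For example, when~$s=4$ the exceptional case of
Proposition~\ref{prop:sos} gives~$\sos\leq4$, which is one less than the
general formula.

\begin{thebibliography}{99}\itemsep=0pt

\bibitem{AF} A.~Atserias and J.~Fijalkow. Definable ellipsoid method,
sums-of-squares proofs, and the graph isomorphism problem. {\em SIAM J.
Comput.}, 52(5), 2023. arXiv:1802.02388.

\bibitem{AM} A.~Atserias and E.~Maneva. Sherali-Adams relaxations and
indistinguishability in counting logics. {\em SIAM J. Comput.},
42(1):112--137, 2013.

\bibitem{BI} E.~Ben-Sasson and R.~Impagliazzo. Random CNF's are hard for
the polynomial calculus. {\em Comput. Complexity}, 19(4):501--519, 2010.

\bibitem{Berkholz} C.~Berkholz. The relation between polynomial calculus,
Sherali-Adams, and sum-of-squares proofs. In {\em STACS}, 11:1--11:14,
2018.

\bibitem{BG} C.~Berkholz and M.~Grohe. Limitations of algebraic approaches
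to graph isomorphism testing. In {\em ICALP}, 155--166, 2015.
arXiv:1502.05912.

\bibitem{BGIP} S.~Buss, D.~Grigoriev, R.~Impagliazzo, and T.~Pitassi.
Linear gaps between degrees for the polynomial calculus modulo distinct
primes. {\em J. Comput. Syst. Sci.}, 62(2):267--289, 2001.

\bibitem{CFI} J.-Y.~Cai, M.~F\"urer, and N.~Immerman. An optimal lower
bound on the number of variables for graph identification.
{\em Combinatorica}, 12(4):389--410, 1992.

\bibitem{DV} A.~Dawar and D.~Vagnozzi. On the relative power of linear
algebraic approximations of graph isomorphism. arXiv:2103.16294, 2021.

\bibitem{Dvorak} Z.~Dvo\v{r}\'ak. On recognizing graphs by numbers of
homomorphisms. {\em J. Graph Theory}, 64(4):330--342, 2010.

\bibitem{GGPP} E.~Gr\"adel, M.~Grohe, B.~Pago, and W.~Pakusa. A
finite-model-theoretic view on propositional proof complexity. {\em Log.
Methods Comput. Sci.}, 15(1), 2019.

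\bibitem{Grigoriev} D.~Grigoriev. Linear lower bound on degrees of
Positivstellensatz calculus proofs for the parity. {\em Theoret. Comput.
Sci.}, 259:613--622, 2001.

\bibitem{Hella} L.~Hella. Logical hierarchies in PTIME. {\em Inform.
Comput.}, 129(1):1--19, 1996.

\bibitem{Laurent} M.~Laurent. A comparison of the Sherali-Adams,
Lov\'asz-Schrijver, and Lasserre relaxations for 0-1 programming.
{\em Math. Oper. Res.}, 28(3):470--496, 2003.

\bibitem{Malkin} P.~N.~Malkin. Sherali-Adams relaxations of graph
isomorphism polytopes. {\em Discrete Optim.}, 12:73--97, 2014.

\bibitem{MRV} L.~Man\v{c}inska, D.~E.~Roberson, and A.~Varvitsiotis. Graph
isomorphism: physical resources, optimization models, and algebraic
characterizations. arXiv:2004.10893, 2020.

\bibitem{NS} D.~Neuen and T.~Seppelt. Distinguishing graphs by counting
homomorphisms from sparse graphs. In {\em LICS}, 2026. arXiv:2601.18602.

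\bibitem{OWWZ} R.~O'Donnell, J.~Wright, C.~Wu, and Y.~Zhou. Hardness of
robust graph isomorphism, Lasserre gaps, and asymmetry of random graphs. In
{\em SODA}, 1659--1677, 2014.

\bibitem{Roberson} D.~E.~Roberson. Oddomorphisms and homomorphism
indistinguishability over graphs of bounded degree. arXiv:2206.10321, 2022.

\bibitem{RS} D.~E.~Roberson and T.~Seppelt. Lasserre hierarchy for graph
isomorphism and homomorphism indistinguishability. {\em TheoretiCS},
3, Article~20, 2024. arXiv:2302.10538.

\bibitem{RobSey} N.~Robertson and P.~D.~Seymour. Graph minors. X.
Obstructions to tree-decomposition. {\em J. Combin. Theory Ser. B},
52(2):153--190, 1991.

\bibitem{Schoenebeck} G.~Schoenebeck. Linear level Lasserre lower bounds for
certain $k$-CSPs. In {\em FOCS}, 593--602, 2008.

\bibitem{SSC} A.~Snook, G.~Schoenebeck, and P.~Codenotti. Graph isomorphism
and the Lasserre hierarchy. arXiv:1401.0758, 2014.

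\end{thebibliography}

\end{document}
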